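\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,times}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigbreak}
\newcommand{\Busy}{\mathtt{Busy}}
\newcommand{\EXPLO}{\mathtt{EXPLO}}
\newcommand{\Duel}{\mathtt{Duel}}
\newcommand{\Probe}{\mathtt{Probe}}
\newcommand{\Same}{\mathtt{Same}}
\newcommand{\Survey}{\mathtt{Survey}}
\newcommand{\Gather}{\mathtt{GatherWithOneBit}}

\title{\bf Alone or Not? Enough to Gather in Almost Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mobile agents with distinct labels are placed at distinct nodes of an anonymous network and are woken up at arbitrary times. Moving in synchronous rounds, they must reach a common node and announce, all in the same round, that nobody is missing. Bouchard, Dieudonn\'e and Pelc showed that this \emph{gathering} task needs no communication, provided that each agent can count the agents at its node. When no bound on the size of the network is known, their algorithm takes exponential time.

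We dispense with counting and bring the time within a logarithmic factor of the optimum. Our agents have no initial knowledge, and perceive one bit about the others: whether or not they are alone at their node. They gather deterministically in $O(n^4\log n+n^2\ell)$ rounds, where $n$ is the number of nodes and $\ell$ is the length of the smallest label. This equals the best bound known for making just two agents meet. We also prove that $\Omega(n^2\ell)$ rounds are necessary, even for two agents that can talk and know $n$. In view of the known bound $\Omega(n^4)$, our algorithm is always optimal up to a factor $O(\log n)$, and it is optimal up to a constant factor when $\ell\ge n^2\log n$.

Within the same time, the agents elect a leader and obtain a map of the network. A team of $k$ agents holding messages of at most $\mu$ bits solves \emph{gossiping} in $O(n^4\log n+n^2\ell+k\mu)$ rounds, and the last term cannot be improved either.
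\end{abstract}

\section{Introduction}

\subsection{The background}

Agents scattered in a network often have to assemble before they can work together. Most algorithms for this task let agents that meet compare labels, choose a common route and share what they have seen. Bouchard, Dieudonn\'e and Pelc~\cite{BDP} proved that these conversations can be avoided if every agent sees the number of agents at its node. Their algorithm is polynomial in a known upper bound on the size of the network and in the length of the smallest label. Without such a bound they give an exponential algorithm, and they ask whether a polynomial one exists. They leave aside the optimal time, which was unknown even for agents that can talk.

This paper studies how little the agents need to perceive, and how much time silence and ignorance really cost them.

\subsection{The model and the problem}

The network is a simple connected undirected graph, whose number $n$ of nodes is called its \emph{size}. Nodes have no names and cannot be marked. At a node of degree $d$, the incident edges carry the \emph{port numbers} $0,\dots,d-1$. The two port numbers of an edge are unrelated.

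There are $k\ge2$ agents. Each starts at its own node, called its \emph{home}, and has its own \emph{label}, a positive integer. We write $\ell$ for the number of bits of the smallest label. An agent is given its label and nothing else. It is dormant until the adversary wakes it up or another agent enters its home, whichever happens first. The adversary wakes up at least one agent, and there is no common clock. All agents run the same deterministic algorithm, with no limit on memory or local computation.

In each round, an awake agent executes either {\tt wait} or {\tt take port} $p$. In the latter case it is at the other end of the edge in the next round, where it learns the port of entry. An agent always sees the degree of its node. Crossings inside an edge go unnoticed. All this is as in~\cite{BDP}. We depart from that paper only by replacing the number of co-located agents with less information.

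\begin{itemize}
\item In each round, an agent reads a bit $\Busy$. It equals $1$ if at least one other agent, dormant or not, is at the same node in this round, and $0$ otherwise.
\end{itemize}

We call this the \emph{one-bit model}, as opposed to the \emph{counting model} of~\cite{BDP} and to the \emph{talking model}, in which co-located agents exchange arbitrary data. \emph{Gathering} is solved if, in some round, all agents are at the same node and all declare termination. \emph{Leader election} is solved if all agents output the label of the same agent. In \emph{gossiping}, each agent holds a binary string and must learn the strings of all the others. Time is counted from the first wake-up.

\subsection{Our results}

Our main result, Theorem~\ref{thm:main}, is an algorithm that solves gathering and leader election in the one-bit model, without any initial knowledge, in
\[
O(n^4\log n+n^2\ell)
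\]
rounds. It also runs in the counting model, so the question of~\cite{BDP} has a positive answer. The remaining bit cannot be removed: agents that never perceive each other would stop after the same number of rounds in all oriented rings, however far apart they start.

Our second result, Theorem~\ref{thm:lower}, is the lower bound $\Omega(n^2\ell)$. It already holds for the first meeting of two agents that know $n$ and $\ell$ and start simultaneously, and it improves the bound $\Omega(n^2\ell/\log n)$ of Pattanayak~\cite{Pat}. Hence, for $\ell\ge n^2\log n$, the optimal time of gathering in graphs of size at most $n$ is $\Theta(n^2\ell)$ in all three models. For shorter labels, a factor of at most $O(\log n)$ separates our algorithm from the known lower bound $\Omega(n^4)$. We do not close this gap, which is open even for exploration by a single agent.

\begin{center}\small
\begin{tabular}{lllll}
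\hline
Source & Team & Model & Knowledge & Time\\
\hline
\cite{BDP} & any & counting & $N\ge n$ & polynomial in $N$ and $\ell$\\
\cite{BDP} & any & counting & none & exponential\\
\cite{DDL} & any & talking & none & polynomial in $n$ and $\ell$\\
\cite{Pat} & two agents & first meeting only & none & $O(n^4\log n+n^2\ell)$\\
this paper & any & one-bit & none & $O(n^4\log n+n^2\ell)$\\
\hline
\end{tabular}
\end{center}

Finally, once gathered, the agents exchange messages of at most $\mu$ bits in $O(k(n+\mu))$ further rounds, and the term $k\mu$ is necessary in our model (Theorem~\ref{thm:gossip}).

As in~\cite{Pat}, the walks that we use are shown to exist by the probabilistic method, and the agents find them by exhaustive search. Our bounds concern rounds and not local computation.

\subsection{Related work}

Gathering of two agents is called \emph{rendezvous}. Dessmark et al.~\cite{DFKP} solved it in time polynomial in $n$, $\ell$ and the delay between the starts, and proved the lower bound $\Omega(n\ell)$ in rings. Kowalski and Malinowski~\cite{KM} removed the dependence on the delay, and Ta-Shma and Zwick~\cite{TZ} reached $\widetilde O(n^5\ell)$.

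The closest work on time complexity is by Pattanayak~\cite{Pat}. He solves rendezvous in $O(n^4\log n+n^2\ell)$ rounds and proves the lower bounds $\Omega(n^4)$ and $\Omega(n^2\ell/\log n)$, the first by extending an argument of Borodin, Ruzzo and Tompa~\cite{BRT}. He also notes that a reduction from~\cite{KM} brings any team to one node within the same time. That reduction has co-located agents compare labels, and does not tell them when the team is complete. His upper bound derandomizes the Metropolis walk~\cite{NOSY,Kos} by a union bound in the manner of~\cite{AKLLR}. Our Section~\ref{sec:prelim} uses the same method.

Detecting termination is a separate difficulty. Molla, Mondal and Moses~\cite{MMM} treat it for talking agents that know $n$. Without initial knowledge, a polynomial algorithm for arbitrary teams was obtained only recently, in the talking model, by Devismes, Dieudonn\'e and Labourel~\cite{DDL}. Both~\cite{BDP} and~\cite{DDL} let agents act as the stationary token in the map construction of Chalopin, Das and Kosowski~\cite{CDK}, and so do we. We also take from~\cite{BDP} the idea of slowing down travel so that it cannot be confused with signalling. The slowdown there is exponential and grows during the execution, whereas ours is by a factor of five.

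Weak forms of interaction were also considered for two beeping agents~\cite{EP} and for dispersion~\cite{GMMP}. Communication by movement, for robots that observe each other in the plane, appears in~\cite{DDPS}.

\section{Preliminaries}\label{sec:prelim}

This section fixes some vocabulary and constructs the two walks used by the algorithm.

Logarithms are binary. A label $L$ is identified with its binary representation, which has length $|L|$ and bits $L[1],\dots,L[|L|]$. As in~\cite{DFKP,BDP}, the string ${\tt code}(x)$ is obtained from $x$ by doubling every bit and appending $01$, so that its end can be recognized. An agent \emph{sees} a binary word $y$ at a node if it spends $|y|$ consecutive rounds there, and its values of $\Busy$ in these rounds form $y$.

A \emph{stay} of an agent is a maximal interval of rounds that it spends at one node. A \emph{slow move} consists of waiting four rounds and then taking a port. Thus a stay ended by a slow move lasts at least five rounds. For $j\in\{1,2,3,4\}$, an agent located at a neighbor $w$ of a node $v$ makes a \emph{flash of length $j$ at $v$} as follows: it makes a slow move to $v$, waits $j-1$ rounds, and takes the port leading back to $w$. The agent spends five rounds at $w$ and then exactly $j$ rounds at $v$. We also use the word flash for this short stay at $v$.

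\emph{Unless stated otherwise, every edge traversal other than the one ending a flash is a slow move.} To \emph{retrace} a walk is to traverse its edges in reverse order, which is possible since ports of entry are known.

In the rest of this section, $N\ge2$ is a power of two. A \emph{step} is specified by two integers $a,b\in\{0,\dots,N!-1\}$. From a node of degree $d$, the agent moves by port $a\bmod d$ to a node of some degree $d'$, and it moves back if $(b\bmod d')\ge d$. An \emph{$N$-tour} is specified by $12N^2$ steps. The agent performs them, retraces the whole walk, and waits until exactly $240N^2$ rounds have passed. This leaves enough time for its at most $48N^2$ slow moves. In any graph, of whatever size, a tour ends where it began. The following fact is known (cf.~\cite{NOSY,Kos,Pat}).

\begin{lemma}\label{lem:tour}
Let $u,v$ be nodes of a graph of size at most $N$. A uniformly random $N$-tour from $u$ visits $v$ with probability at least $1/2$.
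\end{lemma}

\begin{proof}
Let $d_x$ denote the degree of $x$. A random step leads from $x$ to a given neighbor $y$ with probability $1/\max(d_x,d_y)$. This is the random walk in which the edge $xy$ has weight $1/\max(d_x,d_y)$, and loops bring the total weight at each node to $1$. By the commute time identity~\cite{CRRST}, the expected number of steps from $u$ to $v$ and back is $n$ times the effective resistance between these nodes. The degrees along a shortest path sum to at most $3n$, because no node has more than three neighbors on it. So the resistance is at most $6n$, and the expected time to reach $v$ is at most $6N^2$. Markov's inequality concludes the proof.
\end{proof}

A graph of size at most $N$ is described, with its ports, by a table with $N$ rows and $N-1$ columns. The entry for node $x$ and port $p$ is the neighbor reached, or $x$ itself if the node or the port does not exist. Hence the number of triples $(G,u,v)$, where $G$ is such a graph and $u,v$ are nodes of it, is at most
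\begin{equation}\label{eq:count}
N^{N(N-1)+2}\le 2^{N^2\log N}.
\end{equation}
By Lemma~\ref{lem:tour} and the union bound, some sequence of $2N^2\log N$ tours visits every node of every such graph, from every starting node. We denote the lexicographically first one by $\EXPLO(N)$, and its duration by $X(N)$. Thus
\[
X(N)=480N^4\log N,\qquad\mbox{and we put}\qquad D(N)=1000\,X(N).
\]
The function $D$ will bound the delay between wake-ups.

Let $\Lambda\ge N^2\log N$ be an integer. A \emph{schedule} is a sequence of $10^4\Lambda$ \emph{slots} of $240N^2$ rounds each. Every slot is either an $N$-tour or a \emph{rest}, during which the agent waits.

\begin{lemma}\label{lem:duel}
One can assign a schedule $\Duel(N,\Lambda,L)$ to every label $L$ with $|L|\le\Lambda$ so that the following holds in every graph of size at most $N$. If two agents with different labels execute their entire schedules from different nodes $u$ and $v$, starting at most $D(N)$ rounds apart, then the first agent is at $v$ during a rest of the second.
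\end{lemma}

\begin{proof}
Independently for each label and each slot, choose a rest with probability $1/2$, and a uniformly random tour otherwise. Fix $(G,u,v)$, the two labels and the difference of the starting rounds.

The delay is at most the duration of $2000N^2\log N\le2000\Lambda$ slots. So at least $8000\Lambda$ consecutive slots of the first agent lie within the schedule of the second. Keep every other one of them. Each kept slot intersects at most two slots of the second agent, and no slot of the second agent intersects two kept slots. With probability at least $\frac12\cdot\frac12\cdot\frac14$, a kept slot is a tour visiting $v$ and the slots that it intersects are rests. These events are independent, so all of them fail with probability at most $(15/16)^{4000\Lambda}\le e^{-250\Lambda}$.

By~(\ref{eq:count}) there are at most $2^\Lambda$ triples. There are at most $2^{2\Lambda}$ pairs of labels, and $2D(N)+1\le2^{20}N^5\le2^{7\Lambda}$ differences of starting rounds. Since $2^{10\Lambda}e^{-250\Lambda}<1$, some assignment succeeds in all cases.
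\end{proof}

The property in the lemma can be checked in finite time. All agents use the lexicographically first assignment that has it.

\section{Gathering with one bit and no knowledge}

In this section we describe and analyze Algorithm $\Gather$.

\subsection{Intuition}

Two agents that travel together always read $\Busy=1$, so they can no longer notice anybody else. The usual strategy of merging groups is therefore of little use. Our agents remain attached to their homes, and assemble only at the very end.

Suppose first that an upper bound on $n$ is known. Each agent alternates between resting at home and touring the graph, and withdraws for good if it is visited while resting. The visitor responsible for the last withdrawal survives. By Lemma~\ref{lem:duel}, two agents cannot both survive. This argument looks at only two agents at a time, so the duration does not depend on the size of the team.

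With no bound on $n$, the agents try doubling time budgets, and they must find out when a budget is sufficient. A uniquely marked node would let one of them draw a map. The trouble is that, while budgets are too small, there may be many survivors, in different phases, all trying to mark a node. An agent that takes two marked nodes for one will believe that the graph is smaller than it is.

Flashes solve this problem. A traveller remains at each node for at least five rounds. Travellers can thus hide a flash, but no number of them can produce a short run of ones between two zeros. If agents flash only at their own homes, then a label spelled by flashes can be seen at only one node of the graph. Interference may still prevent an agent from recognizing a node that it already knows, but this only makes its map larger. A completed map therefore always yields a true upper bound on $n$. With this bound its author can check that the budget was sufficient, in which case there was no interference after all.

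Two further measures keep the time low. First, each agent derives its guess of $n$ from the budget and the length of its own label, and those with the largest guess eliminate the others before the duel. So a single duel per budget suffices. Second, the agent drawing the map reads a whole label only after noticing a flash. When the budget is sufficient, this happens $O(n^2)$ times.

\subsection{Algorithm}

An agent executes \emph{phases} with \emph{budgets} $B=2^{17},2^{18},\dots$ A phase has five \emph{stages} of $5B$ rounds each. The agent waits at home during the first $B$ and the last $B$ rounds of a stage. The $3B$ rounds in between form the \emph{core} of the stage. The agent starts the task of a stage at the beginning of the core, and waits at home once the task is over.

Let $\kappa=10^7$. In the phase with budget $B$, we denote by $M$ the largest power of two such that $M\ge2$ and $10X(M)\le B$. It exists because $10X(2)\le2^{17}$. The \emph{rank} of a label $L$, and of the agent that has this label, is the largest power of two $N\ge2$ such that
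\begin{equation}\label{eq:rank}
\kappa N^2\,(N^2\log N+|L|)\le B .
\end{equation}
The rank is $0$ if there is no such $N$. An agent of rank $N>0$ uses $\Lambda=\lfloor B/(\kappa N^2)\rfloor$. From~(\ref{eq:rank}) we get
\begin{equation}\label{eq:fit}
\Lambda\ge N^2\log N+|L|,\qquad D(N)\le B/20,\qquad 10^4\Lambda\cdot240N^2\le B .
\end{equation}
In particular, $\Duel(N,\Lambda,L)$ is defined and lasts at most $B$ rounds.

Algorithm~\ref{alg:main} gives the tasks of the five stages, and its subroutines are described next. The statuses \emph{winner}, \emph{deputy} and \emph{convinced} are forgotten at the end of each phase.

\begin{algorithm}[t]
\caption{Phase with budget $B$ of $\Gather$, for the agent labeled $L$}\label{alg:main}
\small
\begin{algorithmic}[1]
\Statex \textbf{Stage 1: waking up}
\State execute $\EXPLO(M)$
\Statex \textbf{Stage 2: election}
\If{the rank $N$ of $L$ is positive}
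  \State watch for $B-3D(N)$ rounds
  \State execute $\EXPLO(N)$, then watch until $B$ rounds of the core have passed
  \State execute $\Duel(N,\Lambda,L)$, watching during the rests
  \State become a winner \Comment{not reached after a withdrawal}
\EndIf
\Statex \textbf{Stage 3: appointment}
\If{winner}
  \State execute $\EXPLO(M)$, interrupt it as soon as $\Busy=1$, and retrace the walk
\Else
  \State become a deputy if $\Busy=1$ in some round of the stage, in or outside the core
\EndIf
\Statex \textbf{Stage 4: verification}
\If{winner}
  \State execute ${\tt Beacon}$
\ElsIf{deputy}
  \State wait $B$ rounds
  \State execute ${\tt Verify}$, interrupt it if it has not ended after $B$ rounds, and retrace the walk
\EndIf
\Statex \textbf{Stage 5: announcement}
\If{convinced}
  \State abandon the phases and execute ${\tt Announce}$
\Else
  \State upon seeing $010$ during the stage, in or outside the core, abandon the phases and execute ${\tt Obey}$
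\EndIf
\end{algorithmic}
\end{algorithm}

\paragraph{Watching.} To \emph{watch} is to wait at home under the following rule. If $\Busy=1$ in a round of watching, the agent \emph{withdraws}: it drops its task and stays at home until the end of the stage.

\paragraph{Procedure {\tt Beacon}.} The agent, labeled $L$, leaves its home by port $0$. From the neighbor reached, it makes flashes at its home, of lengths
\[
4,\ 2+L[1],\ \dots,\ 2+L[|L|],
\]
repeated cyclically. It starts a new flash whenever at least $14$ rounds of the core remain, and otherwise returns home. Its presence at home during these flashes follows the repetitions of the word
\[
\sigma(L)=0^51^4\;0^51^{2+L[1]}\cdots0^51^{2+L[|L|]}.
\]
The \emph{signature} of $L$ is the word $\Pi(L)=\sigma(L)\,0^51^40$, of length at most $27|L|$. Any $2|\Pi(L)|$ consecutive letters of $\sigma(L)\sigma(L)\cdots$ contain $\Pi(L)$.

\paragraph{Function {\tt Probe}.} The agent waits $14$ rounds. The probe succeeds if in these rounds it sees $01^j0$ for some $1\le j\le4$. Any $14$ consecutive letters of $\sigma(L)\sigma(L)\cdots$ contain such a word, since these words have at most $6$ letters and start at most $9$ letters apart.

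\paragraph{Functions {\tt Same} and {\tt Survey}.} A \emph{path} is a sequence of pairs (port of exit, port of entry). Its \emph{reverse} is obtained by reversing the sequence and swapping the entries of each pair. An attempt to follow a path fails as soon as a port of exit is missing or a port of entry is not the prescribed one.

Let $Q$ and $P$ be paths that can be followed from the current node $r$. In $\Same(Q,P,L')$, the agent follows $Q$ and then attempts to follow the reverse of $P$. If the attempt succeeds, it executes $\Probe$. If the probe also succeeds, it waits $2|\Pi(L')|$ rounds. In all cases it then retraces its walk to $r$. The function returns true if and only if this last wait took place and the agent saw $\Pi(L')$ during it.

Function $\Survey$ (Algorithm~\ref{alg:survey}) is the map construction of~\cite{CDK}, with $\Same$ in place of the test for the token.

\begin{algorithm}[t]
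\caption{Function $\Survey(L')$, executed from a node $r$}\label{alg:survey}
\small
\begin{algorithmic}[1]
\State $P_1\gets$ the empty path; $s\gets1$; $a\gets1$
\While{$a\le s$}
  \For{each port $p$ of the node at which $P_a$ ends}
    \State follow $P_a$ and then port $p$; call this path $Q$; retrace it to $r$
    \State call $\Same(Q,P_b,L')$ for $b=1,\dots,s$, stopping at the first $b$ for which it is true
    \If{there is no such $b$}
      \State $s\gets s+1$; $P_s\gets Q$; $b\gets s$
    \EndIf
    \State record that port $p$ of node $a$ leads to node $b$
  \EndFor
  \State $a\gets a+1$
\EndWhile
\State \textbf{return} $s$ and the recorded map
\end{algorithmic}
\end{algorithm}

\paragraph{Procedure {\tt Verify}.} The deputy executes $\EXPLO(M)$ with a probe inserted after each edge traversal, and stops at the first successful probe. If there is none, the procedure ends. Otherwise the deputy waits at that node until it sees $\Pi(L')$ for some label $L'$, and then executes $\Survey(L')$. It becomes \emph{convinced} if the survey ends and the returned number $s$ is at most the rank of $L'$ in the current phase.

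\paragraph{Procedures {\tt Announce} and {\tt Obey}.} We will prove that {\tt Announce} is executed only with a correct map. Let $t^*$ be the round at which the core of the deputy's fifth stage ends, and let $r$ be the node from which it made the survey.

The deputy locates its home on the map, using the walk that led it to $r$. It then makes two depth-first traversals of a spanning tree rooted at its home. In the first, it notes the nodes at which $\Busy=1$, and takes them to be the homes of the other agents. In the second, just before descending to such a node $v$, it sends a message by flashes at $v$: one of length $1$, then one of length $2+x$ for each bit $x$ of the message, and finally one of length $4$. The message is a list of integers, each written with {\tt code}. It contains the map, the set of all homes, the names of $v$ and $r$ on the map, the label $L'$, and the number of rounds from the flash of length $1$ to round $t^*$.

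An agent executing {\tt Obey} remains at home and decodes the runs of ones that follow, up to the first run of length $4$.

In both procedures, the agent then waits until round $t^*$ and goes to $r$ along a shortest path, at one edge per round. In round $t^*+n$ it declares that gathering is achieved and that the leader is $L'$.

\subsection{Correctness and complexity analysis}

Fix the graph, the agents and the choices of the adversary. We first study the \emph{mute execution}, in which every agent just waits at home throughout every fifth stage. \emph{Lemmas~\ref{lem:flash} to~\ref{lem:survey} concern this execution.} We return to the real one in Theorem~\ref{thm:main}.

By~(\ref{eq:fit}) and the definition of $M$, each task of stages 1 to 4 ends at home within its core, in any graph. Thus all agents follow the same timetable of phases and stages, shifted by their wake-up rounds. The phases with budgets up to $B$ take fewer than $50B$ rounds in total. The only stays shorter than five rounds are the flashes of {\tt Beacon}.

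A phase is \emph{good} if the rank of some agent in this phase is at least $n$. The first two lemmas apply to all phases and need no synchronization.

\begin{lemma}\label{lem:flash}
Let $A$ be an agent and let $v$ be a node.
\begin{enumerate}
\item If $A$ sees $01^j0$ at $v$, where $1\le j\le4$, then $v$ is the home of another agent, and the $j$ ones are exactly one flash of that agent. In particular, nobody ever sees $010$.
\item If $A$ sees $\Pi(L)$ at $v$, then some agent has label $L$, and $v$ is its home.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any agent other than $A$ that is at $v$ in one of the $j$ rounds. It is absent from $v$ in the rounds of the two zeros, so its stay lasts at most four rounds. This stay is therefore a flash of {\tt Beacon}, and $v$ is the home of that agent. Since homes are distinct, all $j$ ones are due to the same agent. Its flashes are separated by at least five rounds, so the ones form a single flash. No flash of {\tt Beacon} has length $1$. This proves the first part.

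Every maximal run of ones in $\Pi(L)$ has length at most $4$ and lies between two zeros. Hence each run is a flash of the agent $W$ whose home is $v$. Between these runs $W$ is not at $v$, whereas it makes a long stay at $v$ between any two executions of {\tt Beacon}. So the runs are consecutive flashes of one execution. The first and the last have length $4$, and the others do not. The others thus spell exactly the label of $W$, which must be $L$.
\end{proof}

\begin{lemma}\label{lem:safe}
An agent can become convinced only in a good phase.
\end{lemma}

\begin{proof}
Suppose that a deputy sees $\Pi(L')$ at $r$, completes $\Survey(L')$ from $r$, and becomes convinced. By Lemma~\ref{lem:flash}, some agent has label $L'$. As labels are distinct, $r$ is the only node at which $\Pi(L')$ can be seen.

If $\Same(Q,P,L')$ returns true, then the reverse of $P$ leads from the end of $Q$ to $r$. Traversing the same edges backwards shows that $P$ leads from $r$ to the end of $Q$. So $P$ and $Q$ end at the same node.

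Consequently, when the survey is over, every neighbor of the end of a path $P_a$ is the end of some path $P_b$. By connectivity, every node is the end of one of $P_1,\dots,P_s$, and $n\le s$. The rank of $L'$ is at least $s$, so the phase is good.
\end{proof}

We now show that everything works as intended in a good phase. Let $\nu$ be the power of two such that $n\le\nu<2n$.

\begin{lemma}\label{lem:sync}
Consider a good phase with budget $B$, and let $N$ be the largest rank of an agent in it.
\begin{enumerate}
\item We have $n\le N\le M$, and any two agents wake up at most $D(N)\le B/20$ rounds apart.
\item Suppose that in some round an agent $A$ is in stage $j\ge2$ of this phase. Then every agent that is away from home is in the core of the same stage. If $A$ is in the core, then all agents are in this stage.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_0$ be the first budget that is at least $10X(\nu)$. Since $2^{17}\le20X(2)$, we have $B_0\le20X(\nu)$. The earliest agent visits all nodes in stage 1 of the phase with budget $B_0$. Hence everybody is awake within $50B_0\le D(\nu)$ rounds. As $N$ is a power of two and $N\ge n$, we have $D(\nu)\le D(N)$. By~(\ref{eq:fit}), $D(N)\le B/20$. This also gives $10X(N)\le B$, that is, $N\le M$.

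The timetables of the agents are thus shifted by at most $B/20$ rounds. On both sides of the beginning and of the end of stage $j$, the timetable prescribes at least $B$ rounds at home. The second part follows.
\end{proof}

\begin{lemma}\label{lem:winner}
A good phase has exactly one winner, and its rank is at least $n$.
\end{lemma}

\begin{proof}
We first show that there is a winner. This is clear if nobody withdraws in this phase. Otherwise, let $t$ be the last round in which some agent does so, and let $A$ be another agent present at its home in round $t$. Agent $A$ is away from its own home. By Lemma~\ref{lem:sync}, it is executing the task of the same stage, and so it has not withdrawn earlier. It is not watching in round $t$, and nobody withdraws later. Hence $A$ becomes a winner.

Next, let $N\ge n$ be the largest rank. We show that all agents of smaller positive rank withdraw. Let $F$ be an agent that woke up first among those of rank $N$, and count time from the start of its core. It is due to start $\EXPLO(N)$ at time $t_0=B-3D(N)$, and no agent of rank $N$ is due earlier. If $0<N'<N$, then $D(N')\le D(N)/16$. So an agent of rank $N'$ does not start its exploration before time
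\[
B-3D(N')-D(N)\ >\ B-2D(N)\ \ge\ t_0+X(N).
\]
Thus everybody is at home from time $0$ to time $t_0$. Agent $F$ does not withdraw in this period, and then executes the whole of $\EXPLO(N)$. Since $t_0\ge D(N)$, all agents have started their cores by time $t_0$. Throughout the exploration of $F$, each agent of smaller positive rank is therefore watching, unless it has already withdrawn. As $F$ visits every home, all these agents withdraw.

Finally, suppose that there are two winners. Both have rank $N$, so they use the same $\Lambda$. They execute their entire schedules, starting at most $D(N)$ rounds apart. By Lemma~\ref{lem:duel}, one of them is visited during a rest and withdraws, a contradiction.
\end{proof}

\begin{lemma}\label{lem:deputy}
A good phase has exactly one deputy.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sync}, while any agent is in stage 3, only the winner can be away from home. Moreover, all agents are in stage 3 during the walk of the winner. Since $M\ge n$ and $k\ge2$, this walk reaches the home of another agent, and it is interrupted at the first such home. The way back uses only nodes visited before. So exactly one agent other than the winner reads $\Busy=1$ in its third stage.
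\end{proof}

\begin{lemma}\label{lem:survey}
In a good phase, the deputy obtains the label $L$ of the winner and a correct map of the graph, on which node $1$ is the home of the winner. It becomes convinced.
\end{lemma}

\begin{proof}
Let $r$ be the home of the winner. The deputy executes {\tt Verify} between times $B$ and $2B$ of its core. By Lemma~\ref{lem:sync}, throughout this period the winner is making its flashes, and all remaining agents are at their homes. So the bits read by the deputy during a stay at $r$ are consecutive letters of $\sigma(L)\sigma(L)\cdots$. Every probe at $r$ succeeds, and every wait of $2|\Pi(L)|$ rounds at $r$ shows $\Pi(L)$. By Lemma~\ref{lem:flash}, every probe at another node fails.

Since $M\ge n$, the deputy stops at $r$ within $(1+14/5)X(M)<B/2$ rounds. It sees a signature within $54|L|$ further rounds, and by Lemma~\ref{lem:flash} this is $\Pi(L)$.

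Consider a call $\Same(Q,P,L)$. If $Q$ and $P$ end at the same node, then the reverse of $P$ brings the deputy to $r$, and the call returns true. Otherwise, either the attempt to follow the reverse of $P$ fails, or it ends outside $r$ and the probe fails. The call then returns false without the long wait.

Hence the paths $P_a$ end at distinct nodes, and all records are correct. Every prefix of one of these paths is again one of them, so each has fewer than $n$ edges. There are fewer than $n^2$ ports. For each of them the deputy spends at most $10n$ rounds on the path $Q$. It then makes at most $n$ calls to $\Same$, of at most $20n+14$ rounds each, apart from at most one long wait of at most $54|L|$ rounds. Reading the first signature and making the survey thus take at most
\[
54|L|+n^2\,(32n^2+54|L|)\ \le\ 108\,(n^4+n^2|L|)\ \le\ 108B/\kappa\ <\ B/2
\]
rounds. Here we used~(\ref{eq:rank}) and the fact that the rank of $L$ is at least $n$. So {\tt Verify} is not interrupted. The survey returns $s=n$ and a correct map, and the deputy becomes convinced.
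\end{proof}

\begin{theorem}\label{thm:main}
In the one-bit model, and without any initial knowledge, Algorithm $\Gather$ solves gathering and leader election in $O(n^4\log n+n^2\ell)$ rounds. At the end, all agents hold the same map of the graph, with all homes marked, and each knows which home is its own.
\end{theorem}

\begin{proof}
Let $B$ be the budget of the first good phase. Applying~(\ref{eq:rank}) to the smallest label gives
\[
B\le2\kappa\nu^2(\nu^2\log\nu+\ell)=O(n^4\log n+n^2\ell).
\]
In the mute execution, let $Y$ be the deputy of this phase, and let $\tau$ be the round in which $Y$ starts the core of stage 5. By Lemma~\ref{lem:sync}, all agents are in stage 5 of this phase throughout this core. In particular, nobody has reached a later phase by round $\tau$. By Lemmas~\ref{lem:safe} and~\ref{lem:deputy}, nobody was convinced in an earlier phase, and nobody but $Y$ is convinced in this one. By Lemma~\ref{lem:flash}, nobody sees $010$. The real execution can depart from the mute one only through a convinced agent or the word $010$, so the two coincide up to round $\tau$.

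In round $\tau$ of the real execution, $Y$ starts {\tt Announce}. By Lemma~\ref{lem:survey}, it has a correct map and the label $L$ of the winner, and $B\ge\kappa(n^4+n^2|L|)$. Apart from $L$, each message consists of at most $n^2+n+4\le3n^2$ integers, none larger than $3B$. It thus has at most $9n^2\log B+4|L|$ bits, and each bit takes at most $8$ rounds. The two traversals and all messages take at most $100(n^3\log B+n|L|)$ rounds. This is less than $B$, because $n\le(B/\kappa)^{1/4}$, $\log B\le3B^{1/4}$ and $n|L|\le B/\kappa$. So the last message ends before round $t^*=\tau+3B$.

Every other agent waits at home, in its fifth stage, until it sees $010$. As long as $Y$ is the only agent that moves, the bit $\Busy$ at another home $v$ reports exactly the presence of $Y$. All stays of $Y$ at $v$ last at least five rounds, except for the flashes of the message sent to $v$. Hence $Y$ finds the true set of homes, and the agent at $v$ first sees $010$ at the beginning of its message and decodes this message correctly. It then waits until round $t^*$. By induction on the rounds, nobody but $Y$ moves before round $t^*$.

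In round $t^*$, every agent therefore knows the map, the homes, its own position, $r$, $L$, and that the current round is $t^*$. All agents are at $r$ in round $t^*+n$, and declare termination with leader $L$. At most $B/20+50B+n=O(B)$ rounds have passed since the first wake-up.
\end{proof}

\section{Lower bounds}

In this section we show that the algorithm is almost optimal. The bounds concern the time until the first meeting, so they hold in all three models, even if the agents know $n$ and $\ell$.

\subsection{Intuition}

As in~\cite{BRT,Pat}, we use graphs made of several copies of one graph, called \emph{sheets}, that an agent cannot tell apart. Fix a port numbering of the clique $K_q$. Take a set $Z$ of sheets, and an involution $\pi_g$ of $Z$ for each edge $g$ of $K_q$. The resulting \emph{cover} has the nodes $(u,z)$, where $u$ is a node of $K_q$ and $z\in Z$. For $g=uv$, it joins $(u,z)$ to $(v,\pi_g(z))$ by an edge with the port numbers of $g$.

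Fix an algorithm and a node $u_0$ of $K_q$. The \emph{solo walk} of a label $L$ is the walk made in $K_q$ from $u_0$ by an agent labeled $L$ that is always alone and is given the same initial knowledge as in the cover. An agent that has stopped is regarded as waiting. In a cover, an agent starting at $(u_0,z)$ makes the same observations until its first meeting. Its first coordinate thus follows its solo walk.

A walk of length $T$ uses a typical edge $O(T/n^2)$ times. Listing the rounds in which it does so takes $O((T/n^2)\log n)$ bits, and comparing such lists for different labels leads to the bound $\Omega(n^2\ell/\log n)$. To save the logarithm, we arrange eight sheets in a cycle, in which progress requires using two special edges alternately. The exact rounds then matter only when both edges are used within a short time. This is rare enough that $O(T/n^2)$ bits describe the sheet of an agent at all times, up to an error of one.

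\subsection{The bounds}

The first bound is known. The argument is that of~\cite{BRT}, and Pattanayak~\cite{Pat} proves a bound of the same order even for two agents starting simultaneously. We include the short proof for completeness.

\begin{proposition}\label{prop:quartic}
Let $n\ge12$ and $2\le k\le n/2$. For any $k$ labels, every gathering algorithm needs $\Omega(n^4)$ rounds in some graph of size $n$.
\end{proposition}

\begin{proof}
Let $q=\lfloor n/4\rfloor$, $m=\binom q2$ and $c=m-q+1$. In the first $mc-1$ rounds of the solo walk of one of the agents, some edge $e$ is traversed fewer than $c$ times. Take a spanning tree of $K_q$ containing $e$. A vector $x\in\mathbb F_2^{\,c}$, indexed by the edges outside the tree, defines a cover with sheets $0$ and $1$: exactly the edges $g$ with $x_g=1$ exchange the sheets.

Start the agent in sheet $0$. Its sheet at each traversal of $e$ is a linear form in $x$, and some $x\ne0$ makes all these forms vanish. The corresponding cover is connected, and the copy of $e$ in sheet $1$ is not traversed. Subdivide this copy by $n-2q\ge n/2$ new nodes, and leave the other agents dormant on them. There is no meeting during the first $mc-1$ rounds.
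\end{proof}

\begin{theorem}\label{thm:lower}
Let $q\ge4$, $n=8q$ and $\ell\ge21$. For every deterministic algorithm, there are two labels of length $\ell$, a graph of size $n$ and two starting nodes, such that agents with these labels that wake up simultaneously do not meet during the first
\[
\left\lfloor\frac{\ell-3}{18}\right\rfloor\cdot\frac{q(q-1)}4=\Omega(n^2\ell)
\]
rounds.
\end{theorem}

\begin{proof}
Define two involutions of $\mathbb Z$ by $\alpha(z)=z+(-1)^z$ and $\beta(z)=z-(-1)^z$. They commute with translations by even numbers, so they also act on $\mathbb Z_8$. For distinct edges $e,f$ of $K_q$, let $G_{e,f}$ be the cover with sheets $\mathbb Z_8$ in which $\pi_e=\alpha$, $\pi_f=\beta$, and every other $\pi_g$ is the identity. It has $n$ nodes. It is connected, because $K_q$ remains connected after removing two edges, and $\alpha$ and $\beta$ together link all consecutive sheets.

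For a label $L$, define integers $h_L(t)$ as follows. Let $h_L(0)=0$. If the $t$th instruction of the solo walk of $L$ traverses an edge $g$, let $h_L(t)=\pi_g(h_L(t-1))$, computed in $\mathbb Z$. If it is a wait, let $h_L(t)=h_L(t-1)$. Until its first meeting, an agent labeled $L$ that starts at $(u_0,z)$, with $z$ even, is in sheet $(z+h_L(t))\bmod8$ after $t$ rounds.

Let $m=\binom q2$ and $b=\lfloor(\ell-3)/18\rfloor$, and let $w$ be the power of two with $m/2<w\le m$. Divide the first $bw$ rounds into $b$ blocks of $w$ rounds. The \emph{dyadic intervals} are the blocks, their halves, the halves of these, and so on down to single rounds. An interval is \emph{mixed} for $L$ if the solo walk of $L$ traverses both $e$ and $f$ in it.

Choose the ordered pair $(e,f)$ uniformly at random. An interval of length $x$ contains at most $x$ traversals, so it is mixed with probability at most $\frac{x(x-1)}{m(m-1)}\le\frac{x^2}{m^2}$. For each label, the expected number of mixed dyadic intervals is therefore at most
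\[
b\sum_{x\in\{1,2,4,\dots,w\}}\frac wx\cdot\frac{x^2}{m^2}\ \le\ \frac{2bw^2}{m^2}\ \le\ 2b .
\]
By Markov's inequality and averaging, we can fix $(e,f)$ so that at least half of the $2^{\ell-1}$ labels of length $\ell$ have at most $4b$ mixed dyadic intervals.

For each such label, start from the $b$ blocks and keep halving the mixed intervals. A single round is never mixed. We obtain a forest of $b$ binary trees with at most $4b$ internal nodes, hence at most $9b$ nodes, whose leaves partition the $bw$ rounds. During a leaf, at most one of the involutions $\alpha,\beta$ is applied. So $h_L$ stays within distance $1$ of its value at the beginning of the leaf.

List the nodes of the forest in preorder, writing $*$ for an internal node, and for a leaf the total change of $h_L$ over it. This word over $\{*,-1,0,1\}$, padded with zeros to length $9b$, is the \emph{sketch} of $L$. It determines the leaves and the value of $h_L$ at the beginning of each of them.

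There are at most $4^{9b}\le2^{\ell-3}$ sketches and at least $2^{\ell-2}$ labels under consideration. So two of these labels, $L$ and $L'$, have the same sketch. Then $|h_L(t)-h_{L'}(t)|\le2$ for all $t\le bw$. Start these agents at $(u_0,0)$ and $(u_0,4)$ in $G_{e,f}$. A first meeting after $t\le bw$ rounds would require $h_L(t)-h_{L'}(t)\equiv4\pmod8$, which is impossible. It remains to note that $bw>bq(q-1)/4$.
\end{proof}

Theorem~\ref{thm:main}, Proposition~\ref{prop:quartic} and Theorem~\ref{thm:lower} together give the following.

\begin{corollary}
Consider graphs of size at most $n$ and teams whose smallest label has length $\ell$. In each of the one-bit, counting and talking models, whether or not the size of the graph is known, the optimal worst-case time of gathering is $\Omega(n^4+n^2\ell)$ and $O(n^4\log n+n^2\ell)$. For $\ell\ge n^2\log n$, it is $\Theta(n^2\ell)$.
\end{corollary}

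\section{Consequences for the gossiping problem}

After $\Gather$, the agents share a map and a clock. They know $k$, and they number themselves $0,\dots,k-1$ in the order of their homes on the map. Two listeners at one node would hide every signal from each other, so we let the agents communicate in pairs.

The agents compute the same spanning tree and color it properly with two colors. Let $S$ be a color class with at least $n/2$ nodes. Every node of $S$ has a neighbor outside $S$.

A \emph{pass} consists of sessions $a=0,\dots,k-1$. In session $a$, distinct agents $i$ and $j$ are paired if $i+j\equiv a\pmod k$. There are at most $k/2\le|S|$ pairs, and a fixed rule gives each pair its own node $v\in S$. During $n$ rounds, moving at one edge per round, the agents take their places: the member of the pair with the smaller number goes to $v$, its partner goes to a neighbor of $v$ outside $S$, and unpaired agents go to a node outside $S$. The partner then transmits $n$ bits, one per round, by being at $v$ for a $1$ and at the neighbor for a $0$. No third agent is at $v$ in these rounds, so the listener reads these bits as its values of $\Busy$. The same is then done with the roles exchanged. A pass lasts $O(kn)$ rounds and lets every agent send $n$ bits to every other.

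\begin{theorem}\label{thm:gossip}
In the one-bit model, and without any initial knowledge, $k$ agents whose messages have at most $\mu$ bits solve gossiping in $O(n^4\log n+n^2\ell+k\mu)$ rounds. They can all learn the smallest label in $O(n^4\log n+n^2\ell)$ rounds. If $\mu\ge2\log k$, then every gossiping algorithm in this model needs at least $(k-1)\mu/2-1$ rounds for some messages.
\end{theorem}

\begin{proof}
After gathering, an agent with message $x$ sends ${\tt code}(x)$, followed by zeros, at the rate of $n$ bits per pass. After each pass, all agents know the same prefixes of all codes. They thus stop together, after the first pass by which all codes have ended. This takes at most $\lceil(2\mu+2)/n\rceil$ passes, that is, $O(k(n+\mu))$ rounds.

To find the smallest label, the agents send their labels in the same way, but stop after the first pass in which some code ends. The codes of all labels of length $\ell$ end in this pass. This takes $O(k(n+\ell))$ rounds.

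For the lower bound, fix the graph, the homes, the labels and a simultaneous wake-up. Fix also the $\mu$-bit message of one agent $A$. An output made by $A$ within $T$ rounds is determined by at most $T+1$ values of $\Busy$. If all messages are distinct and have $\mu$ bits, the number of possible sets of messages is
\[
\binom{2^\mu-1}{k-1}\ \ge\ \left(\frac{2^\mu}k\right)^{k-1}\ \ge\ 2^{(k-1)\mu/2}.
\]
Agent $A$ must distinguish all these sets, so $T+1\ge(k-1)\mu/2$.
\end{proof}

\section{Conclusion}

Agents that know only their own labels, and notice only whether they are alone, can gather, elect a leader and gossip. Allowing them to count, to talk, or to know the size of the network improves the worst-case time of gathering by at most a factor $O(\log n)$, and by at most a constant factor when $\ell\ge n^2\log n$.

We have not determined whether the time $O(n^4+n^2\ell)$ can be achieved. Any node may hold a dormant agent, so such an algorithm, run with label $1$ and with $\Busy$ always equal to $0$, would visit all nodes of every graph of size $n$ in $O(n^4)$ moves. The best bound that we know for this simpler task is $O(n^4\log n)$. It also remains open whether our time can be reached with polynomial local computation. Finally, flashes rely on exact durations, so our method does not address the asynchronous question raised in~\cite{BDP}.

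\begin{thebibliography}{99}\small

\bibitem{AKLLR} R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lov\'asz, C. Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. \emph{Proc. FOCS}, 1979.

\bibitem{BRT} A. Borodin, W. L. Ruzzo, M. Tompa. Lower bounds on the length of universal traversal sequences. \emph{J. Comput. Syst. Sci.} 45, 1992.

\bibitem{BDP} S. Bouchard, Y. Dieudonn\'e, A. Pelc. Want to gather? No need to chatter! \emph{SIAM J. Comput.} 52, 2023. arXiv:1908.11402.

\bibitem{CDK} J. Chalopin, S. Das, A. Kosowski. Constructing a map of an anonymous graph: applications of universal sequences. \emph{Proc. OPODIS}, 2010.

\bibitem{CRRST} A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky, P. Tiwari. The electrical resistance of a graph captures its commute and cover times. \emph{Comput. Complexity} 6, 1996.

\bibitem{DFKP} A. Dessmark, P. Fraigniaud, D. R. Kowalski, A. Pelc. Deterministic rendezvous in graphs. \emph{Algorithmica} 46, 2006.

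\bibitem{DDL} S. Devismes, Y. Dieudonn\'e, A. Labourel. Can like attract like? A study of homonymous gathering in networks. arXiv:2510.25451, 2025.

\bibitem{DDPS} Y. Dieudonn\'e, S. Dolev, F. Petit, M. Segal. Deaf, dumb, and chatting robots. arXiv:0902.3549, 2009.

\bibitem{EP} S. Elouasbi, A. Pelc. Deterministic rendezvous with detection using beeps. arXiv:1709.06214, 2017.

\bibitem{GMMP} B. Gorain, P. S. Mandal, K. Mondal, S. Pandit. Collaborative dispersion by silent robots. arXiv:2202.05710, 2022.

\bibitem{Kos} A. Kosowski. Faster walks in graphs: a $\tilde O(n^2)$ time-space trade-off for undirected $s$-$t$ connectivity. \emph{Proc. SODA}, 2013. arXiv:1204.1136.

\bibitem{KM} D. R. Kowalski, A. Malinowski. How to meet in anonymous network. \emph{Theor. Comput. Sci.} 399, 2008.

\bibitem{MMM} A. R. Molla, K. Mondal, W. K. Moses Jr. Fast deterministic gathering with detection on arbitrary graphs: the power of many robots. arXiv:2305.01753, 2023.

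\bibitem{NOSY} Y. Nonaka, H. Ono, K. Sadakane, M. Yamashita. The hitting and cover times of Metropolis walks. \emph{Theor. Comput. Sci.} 411, 2010.

\bibitem{Pat} D. Pattanayak. Almost optimal deterministic rendezvous in anonymous graphs. arXiv:2611.37095, 2026.

\bibitem{TZ} A. Ta-Shma, U. Zwick. Deterministic rendezvous, treasure hunts, and strongly universal exploration sequences. \emph{ACM Trans. Algorithms} 10, 2014.

\end{thebibliography}

\end{document}
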